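\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tikz}

\newcommand{\NP}{{\sf NP}}
\newcommand{\sP}{{\sf P}}
\newcommand{\XP}{{\sf XP}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{open}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The b-Chromatic Number is \NP-Hard for Six Colours\\ and Has No Sublinear Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{b-colouring} is a proper colouring in which each colour is taken by some vertex that has all the other colours in its neighbourhood. The \emph{b-chromatic number} $\varphi(G)$ is the largest number of colours in a b-colouring of $G$. It has been open whether $\varphi(G)\geq k$ can be decided in polynomial time for each fixed~$k$, and how well $\varphi(G)$ can be approximated. We answer both questions. For $n$-vertex graphs, we prove that it is \NP-hard to distinguish $\varphi(G)\leq 5$ from $\varphi(G)=k$, for every fixed $k\geq 6$, and also from $\varphi(G)\geq n/2-n^{\eps}$. This holds even for $3$-colourable comparability graphs. Hence, unless $\sP=\NP$, {\sc b-Chromatic Number} is not in \XP, and its optimal polynomial-time approximation ratio is $\Theta(n)$. The previous lower bound on this ratio was $n^{1/4-\eps}$. For bipartite graphs we find a threshold at factor~$2$: for fixed $t\geq 18$, distinguishing $\varphi(G)\leq t$ from $\varphi(G)\geq 2t+1$ takes polynomial time, whereas distinguishing $\varphi(G)\leq t$ from $\varphi(G)\geq 2t-17$ is \NP-hard.
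\end{abstract}

\section{Introduction}\label{s-intro}

A \emph{colouring} $c$ of a graph gives each vertex $v$ a colour $c(v)$ so that adjacent vertices get different colours. Minimising the number of colours is \NP-hard, and several graph parameters were introduced to measure how badly a colouring heuristic can perform. One of them is the b-chromatic number of Irving and Manlove~\cite{IM99}.

A vertex is \emph{b-chromatic} if all colours in use, apart from its own, occur among its neighbours. If a colour class has no b-chromatic vertex, then all its vertices can move to other classes, which saves a colour. The colourings that cannot be improved in this way are the \emph{b-colourings}. The \emph{b-chromatic number} $\varphi(G)$ of a graph $G$ is the largest number of colours that a b-colouring of $G$ can have, and the problem {\sc b-Chromatic Number} asks if $\varphi(G)\geq k$ for a given graph $G$ and integer~$k$. See~\cite{JP18} for a survey.

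\medskip
\noindent
{\bf Our focus.}
Ahn, Eagling-Vose, Lucke, Manlove, Mendoza Granada and Paulusma~\cite{Ahn26} recently classified {\sc b-Chromatic Number} for \emph{$H$-free} graphs, that is, graphs with no induced copy of~$H$. The problem is polynomial-time solvable when $H$ is an induced subgraph of the $4$-vertex path, and \NP-hard for all other $H$. So forbidding one induced subgraph hardly ever helps. The reductions behind this dichotomy use a number of colours that grows with the input, and they concern the exact value. This leaves two standard ways of coping with \NP-hardness, and neither was understood, even for general graphs:

\medskip
\noindent
{\it Is {\sc b-Chromatic Number} polynomial-time solvable for every fixed $k$? How well can the b-chromatic number be approximated in polynomial time?}

\medskip
\noindent
We settle the first question, and the second up to a factor of $5/3$, with a single reduction.

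\medskip
\noindent
{\bf Terminology and bounds.}
We write $n$ for the number of vertices of the input graph $G$, and $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for its chromatic, clique and independence number. An algorithm \emph{approximates $\varphi$ within a factor} $\rho(n)$ if it always returns a b-colouring with at least $\varphi(G)/\rho(n)$ colours. A parameterized problem is in \XP\ if it can be solved in time $n^{f(k)}$ for some function $f$ of the parameter~$k$.

A colouring with $\chi(G)$ colours is a b-colouring. Moreover, the vertices that form singleton classes of a b-colouring are b-chromatic, so they are pairwise adjacent. This gives the following known bounds.

\begin{observation}\label{o-bound}
Every $n$-vertex graph $G$ satisfies $\chi(G)\leq\varphi(G)\leq \frac{1}{2}(n+\omega(G))$.
\end{observation}

\subsection{Known Complexity Results}\label{s-known}

{\sc b-Chromatic Number} is \NP-complete~\cite{IM99}, also for bipartite graphs~\cite{KTV02}, chordal graphs~\cite{HSS12} and co-bipartite graphs~\cite{BSSV15}. It is polynomial-time solvable for graphs of girth at least~$7$~\cite{CLS15} and for classes of bounded clique-width~\cite{JLL24}.

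Havet and Sampaio~\cite{HS13} asked about its complexity when parameterized by $k$. Panolan, Philip and Saurabh~\cite{PPS17} proved that it is {\sf W[1]}-hard, which does not exclude a polynomial-time algorithm for each fixed $k$. That no such algorithm is known was pointed out by Aboulker, Bonnet, Kim and Sikora~\cite{ABKS23} and by Jaffke, Lima and Lokshtanov~\cite{JLL24}. The cases $k\leq 3$ are polynomial-time solvable, because Kratochv\'il, Tuza and Voigt~\cite{KTV02} characterised the bipartite graphs with $\varphi(G)=2$. Jaffke and Lima~\cite{JL20} gave \XP\ algorithms for values of $k$ within one of the standard degree-based upper bounds on $\varphi(G)$. Finding an \emph{induced subgraph} that has a b-colouring with $k$ colours is {\sf W[1]}-hard, but in \XP~\cite{ABKS23}.

Deciding if $G$ has a b-colouring with \emph{exactly} $k$ colours is \NP-complete for each fixed $k\geq 3$~\cite{Sa12}; see also~\cite{JL20}. That reduction adds disjoint stars to an instance of {\sc $k$-Colouring}, and it says nothing about our problem. Indeed, a graph that is not $k$-colourable has $\varphi(G)>k$, so it is a \emph{yes}-instance of {\sc b-Chromatic Number}.

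As for approximation, Corteel, Valencia-Pabon and Vera~\cite{CVV05} ruled out factors below $120/113$, assuming $\sP\neq\NP$. Gal\v{c}\'ik and Katreni\v{c}~\cite{GK13} raised this to $n^{1/4-\eps}$ for every $\eps>0$, which is the strongest bound that we are aware of.

\subsection{Our Results}\label{s-ours}

A \emph{comparability graph} is a graph whose edges can be oriented transitively. These graphs are perfect, and their chromatic number is easy to compute. We prove our main result in Section~\ref{s-gap}.

\begin{restatable}{theorem}{tgap}\label{t-gap}
For $3$-colourable comparability graphs $G$, it is \NP-hard to distinguish
\begin{itemize}
\item[(i)] $\varphi(G)\leq 5$ from $\varphi(G)=k$, for every fixed $k\geq 6$; and
\item[(ii)] $\varphi(G)\leq 5$ from $\varphi(G)\geq n/2-n^{\eps}$, for every fixed $\eps>0$.
\end{itemize}
In particular, {\sc b-Chromatic Number} is \NP-complete for every fixed $k\geq 6$.
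\end{restatable}

\noindent
Hence, unless $\sP=\NP$, the problem is not in \XP. Nor is there a function $g$ for which one can distinguish $\varphi(G)<k$ from $\varphi(G)\geq g(k)$ in polynomial time for each fixed $k$. By Observation~\ref{o-bound}, a $3$-colourable graph has $\varphi(G)\leq (n+3)/2$, so the constant $1/2$ in (ii) is optimal.

Our second result, proved in Section~\ref{s-bip}, shows that ``$3$-colourable'' cannot be replaced by ``bipartite''. For bipartite graphs the gap that is hard for a fixed number of colours is a factor of~$2$, and we locate it up to an additive constant.

\begin{restatable}{theorem}{tbip}\label{t-bip}
For bipartite graphs $G$, the following holds.
\begin{itemize}
\item[(i)] For every $t\geq 1$, we can in time $n^{O(t^2)}$ either find a b-colouring with more than $t$ colours or conclude that $\varphi(G)\leq 2t$.
\item[(ii)] For every fixed $t\geq 18$, it is \NP-hard to distinguish $\varphi(G)\leq t$ from $\varphi(G)\geq 2t-17$.
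\end{itemize}
In particular, {\sc b-Chromatic Number} is \NP-complete for bipartite graphs for every fixed $k\geq 19$.
\end{restatable}

\noindent
In Section~\ref{s-approx} we determine the order of the optimal approximation ratio. We also show that bipartite graphs are almost as hard to approximate when the number of colours is unbounded.

\begin{restatable}{theorem}{tapprox}\label{t-approx}
The b-chromatic number can be approximated in polynomial time within a factor $\max\{2,(n+3)/6\}$. Unless $\sP=\NP$, for every $\eps>0$ it cannot be approximated in polynomial time
\begin{itemize}
\item[(i)] within a factor $(\frac{1}{10}-\eps)n$ for $3$-colourable comparability graphs; or
\item[(ii)] within a factor $n^{1-\eps}$ for bipartite graphs.
\end{itemize}
\end{restatable}

\noindent
It follows that for every non-bipartite graph $H$, the \NP-hardness for $H$-free graphs in~\cite{Ahn26} persists both for fixed $k$ and for $n^{1-\eps}$-approximation. If $H$ contains $K_4$ or an induced odd cycle of length at least~$5$, then all of Theorem~\ref{t-gap} holds for $H$-free graphs.

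\medskip
\noindent
{\bf Methodology.}
A no-instance for six colours must be $5$-colourable, and the heuristic above finds such a colouring from any starting point. So the hardness cannot come from colouring the graph. We hide it in a list colouring instance that only has to be solved when many colours are used.

We start from a complete bipartite graph minus a matching. Such graphs are the standard examples with b-colourings of very different sizes~\cite{IM99,KTV02}, and the variant we need is drawn in~\cite[Figure~1]{Ahn26}. One side serves as a palette, and we encode lists in the usual way, by adjacency to the palette. If every colour appears on the palette, then the other side forces the palette to be rainbow, and the list instance must be solved. If some colour does not appear there, then the b-chromatic vertices on the other side collapse to a single colour. The list instance is so sparse that it cannot make up for the loss.

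For bipartite graphs we describe b-chromatic vertices on one side by \emph{barriers}, which generalise hitting sets. A splitting argument shows that a large minimal barrier can be replaced by one of bounded size or by a large minimal hitting set. The latter can be found by a known test~\cite{BD75,Sc26}. For Theorem~\ref{t-approx}~(ii) we adapt a construction of Bazgan et al.~\cite{Baz18} for minimal hitting sets.

\section{Preliminaries}\label{s-pre}

We write $N(v)$ for the set of neighbours of a vertex $v$, and $d_Q(v)$ for its degree in a graph $Q$. A set $U$ is \emph{complete} to a disjoint set $P$ if all edges between $U$ and $P$ are present. Given a list $L(v)$ of colours for each vertex $v$, an \emph{$L$-colouring} is a colouring in which each $v$ has a colour from $L(v)$.

Let $c$ be a colouring of $G$. By a \emph{colour} we always mean one that $c$ uses. A colour \emph{appears on} a set $U$ if some vertex of $U$ has that colour, and a vertex $v$ \emph{sees} the colours that appear on $N(v)$. A colour is \emph{active in $U$} if some b-chromatic vertex of $U$ has that colour, and it is \emph{active} if it is active in $V(G)$. So $c$ is a b-colouring if and only if all its colours are active.

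The first lemma records a property of the heuristic of Irving and Manlove~\cite{IM99}.

\begin{lemma}\label{l-reduce}
From a colouring with $q$ active colours we can compute, in polynomial time, a b-colouring with at least $q$ colours.
\end{lemma}

\begin{proof}
Suppose that colour $i$ is not active. Give each vertex of colour $i$ another colour that it does not see. These vertices are pairwise non-adjacent, so we obtain a colouring with one colour fewer. Every b-chromatic vertex keeps its colour and still sees all other remaining colours. Repeat until all colours are active.
\end{proof}

\noindent
The next lemma collects our tools for bounding the number of active colours. Its first two parts are folklore.

\begin{lemma}\label{l-active}
Let $c$ be a colouring of a graph $G$, and let $U\subseteq V(G)$.
\begin{itemize}
\item[(i)] If some vertex $y$ satisfies $N(u)\subseteq N(y)$ for all $u\in U$, then only $c(y)$ can be active in $U$.
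\item[(ii)] If some set $I$ satisfies $N(u)\subseteq I$ for all $u\in U$, and a colour $\gamma$ does not appear on $I$, then only $\gamma$ can be active in $U$.
\item[(iii)] Suppose that $U$ is complete to a set $P$, and that there is a vertex $p$ such that each vertex of $U$ has at most three neighbours outside $P\cup\{p\}$. Then at most four colours are active in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
No vertex of $U$ sees $c(y)$ in (i), or $\gamma$ in (ii). The only colour that a b-chromatic vertex does not see is its own, so both parts follow.

For (iii), let $D$ be the set of colours that do not appear on $P$. Every vertex of $U$ has its colour in $D$. Suppose that at least five colours are active in $U$, so $|D|\geq 5$. Let $u\in U$ be any b-chromatic vertex. It must see all colours of $D\setminus\{c(u)\}$ on its neighbours outside $P$, and it has at most four such neighbours. Hence $|D|=5$, the vertex $p$ is one of these neighbours, and $c(p)\in D\setminus\{c(u)\}$. As $u$ was arbitrary, $c(p)$ is a colour of $D$ that is not active in $U$. So at most four colours are active in $U$, a contradiction.
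\end{proof}

\section{The Proof of Theorem~\ref{t-gap}}\label{s-gap}

We reduce from a restricted form of list $3$-colouring, chosen to fit Lemma~\ref{l-active}~(iii).

\begin{definition}\label{d-light}
A \emph{light instance} $(Q,L)$ consists of a bipartite graph $Q$, with partition classes $A$ and $B$, and non-empty lists $L(v)\subseteq\{1,2,3\}$ such that
\begin{itemize}
\item[(L1)] $L(v)=\{1,2,3\}$ for every $v\in B$; and
\item[(L2)] $d_Q(v)+|\{1,2\}\setminus L(v)|\leq 3$ for every $v\in V(Q)$.
\end{itemize}
\end{definition}

\noindent
Light instances are hard, by a standard type of reduction.

\begin{lemma}\label{l-list}
It is \NP-complete to decide if a light instance $(Q,L)$ has an $L$-colouring.
\end{lemma}

\begin{proof}
Tovey~\cite{To84} proved that {\sc Satisfiability} is \NP-complete for formulas in which every clause has two or three literals and every variable occurs at most three times. Let $\Phi$ be such a formula.

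For each variable $x$, create a vertex $v_x$ with list $\{1,2\}$, where $1$ stands for true and $2$ for false. For each clause $C$ with $h$ literals, create a vertex $z_C$ with list $\{1,\ldots,h\}$. For $1\leq j\leq h$, let $x$ be the variable in the $j$th literal of $C$. Let $a\in\{1,2\}$ be the colour of $v_x$ that makes this literal false, and choose $b\in\{1,2\}\setminus\{j\}$. Add a path $v_xy_1y_2y_3z_C$, the \emph{$j$th path of $C$}, with three new vertices whose lists are
\[L(y_1)=\{a,3\},\qquad L(y_2)=\{3,b\},\qquad L(y_3)=\{b,j\}.\]

Suppose that an $L$-colouring exists, and let $z_C$ have colour $j$. On the $j$th path of $C$, the vertices $y_3,y_2,y_1$ are then forced to have colours $b,3,a$, respectively. So $v_x$ does not have colour $a$, and the $j$th literal of $C$ is true. Hence $\Phi$ is satisfiable.

Conversely, colour the vertices $v_x$ according to a satisfying assignment. For each clause $C$, choose a true literal, say the $j$th, and give $z_C$ colour $j$. On the $j$th path of $C$, give $y_1,y_2,y_3$ the colours $a,3,b$. On the $j'$th path of $C$, for $j'\neq j$, give them the colours $3,b,j'$, using the value of $b$ for that path. This is an $L$-colouring.

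Finally, let $B$ consist of the vertices $y_1$ and $y_3$ of all paths. Enlarge the list of each $y\in B$ to $\{1,2,3\}$, and attach to $y$ a new leaf whose list consists of the colour just added. This does not affect the existence of an $L$-colouring. Let $A$ be the set of vertices not in $B$. Every edge joins $A$ to $B$, and (L1) holds. For (L2), note that the vertices $v_x$, the vertices $z_C$ and the vertices of $B$ have degree at most~$3$ and lists containing $\{1,2\}$. Each vertex $y_2$ has degree~$2$ and one of $1,2$ in its list, and each leaf has degree~$1$.
\end{proof}

\noindent
Let $(Q,L)$ be a light instance and let $k\geq 6$. We build a graph $G_k$ from $Q$ as follows; see Figure~\ref{f-gk}.
\begin{itemize}
\item Add two independent sets $I=\{p_1,\ldots,p_k\}$ and $R=\{r_1,\ldots,r_{k-1}\}$.
\item Add the edge $r_ip_j$ whenever $i\neq j$.
\item For $v\in V(Q)$, add the edge $vp_j$ whenever $j\notin L(v)$.
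\end{itemize}
We set $P=\{p_4,\ldots,p_k\}$. Note that $V(Q)$ is complete to $P$, that $p_k$ is adjacent to every vertex outside $I$, and that $G_k$ has $2k-1+|V(Q)|$ vertices.

\begin{figure}[t]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners,minimum width=2.8cm,minimum height=0.8cm}]
\node[box] (K) at (0,0) {$p_1,p_2,p_3$};
\node[box] (P) at (5.5,0) {$P=\{p_4,\ldots,p_k\}$};
\node[box] (R) at (2.75,1.6) {$R=\{r_1,\ldots,r_{k-1}\}$};
\node[box] (A) at (0,-1.7) {$A$};
\node[box] (B) at (5.5,-1.7) {$B$};
\draw[dashed,thick] (R)--(K);
\draw[dashed,thick] (R)--(P);
\draw[line width=2pt] (P)--(A);
\draw[line width=2pt] (P)--(B);
\draw (K)--node[left]{lists}(A);
\draw (A)--node[below]{$E(Q)$}(B);
\end{tikzpicture}
\caption{The graph $G_k$. Thick lines join sets that are complete to each other. Dashed lines stand for all edges except the pairs $r_ip_i$.}\label{f-gk}
\end{figure}

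\begin{lemma}\label{l-comp}
The graph $G_k$ is a $3$-colourable comparability graph.
\end{lemma}

\begin{proof}
The sets $I$, $B$ and $A\cup R$ are independent and partition $V(G_k)$. Orient each edge from the earlier of these three sets to the later one. A directed path with two edges has the form $p\to v\to w$ with $p\in I$, $v\in B$ and $w\in A$. By (L1) we have $p\in P$, so $p\to w$ is an arc. Hence the orientation is transitive.
\end{proof}

\begin{lemma}\label{l-yes}
If $Q$ has an $L$-colouring, then $G_k$ has a b-colouring with $k$ colours.
\end{lemma}

\begin{proof}
Extend the $L$-colouring by giving each $p_j$ colour $j$ and each $r_i$ colour $i$. This is a colouring of $G_k$. The vertex $r_i$ sees all colours other than $i$ on $I$, and $p_k$ sees all colours other than $k$ on $R$.
\end{proof}

\noindent
The key step is the following strong converse.

\begin{lemma}\label{l-no}
If $c$ is a b-colouring of $G_k$ with at least six colours, then $c$ has exactly $k$ colours and $Q$ has an $L$-colouring.
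\end{lemma}

\begin{proof}
We start with a claim.

\begin{claim}\label{c-full}
Every colour of $c$ appears on $I$.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that a colour $\gamma$ does not appear on $I$. Since $N(p_j)\subseteq N(p_k)$ for all $j$, Lemma~\ref{l-active}~(i) shows that at most one colour is active in $I$. We will show that at most four colours are active in $V(Q)\cup R$. Then $c$ has at most five colours, which is a contradiction.

\smallskip
\noindent
{\bf Case 1.} No colour is active in $R$.\\
A vertex $v\in V(Q)$ has exactly $d_Q(v)+|\{1,2\}\setminus L(v)|$ neighbours outside $P\cup\{p_3\}$. This is at most three by (L2). As $V(Q)$ is complete to $P$, Lemma~\ref{l-active}~(iii) shows that at most four colours are active in $V(Q)$.

\smallskip
\noindent
{\bf Case 2.} Some colour is active in $R$.\\
All neighbours of vertices of $R$ lie in $I$. We apply Lemma~\ref{l-active}~(ii) to each colour that does not appear on $I$. It follows that $\gamma$ is the only such colour, and that $\gamma$ is the only colour active in $R$. As $V(Q)$ is complete to $P$, every vertex of $Q$ has one of the colours $\gamma$, $c(p_1)$, $c(p_2)$, $c(p_3)$. So no other colour is active in $V(Q)\cup R$.
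\end{proof}

\noindent
Let $1\leq i\leq k-1$. By Claim~\ref{c-full}, the colour $c(r_i)$ appears on $I$. The only non-neighbour of $r_i$ in $I$ is $p_i$. Hence $c(p_i)=c(r_i)$, and no other vertex of $I$ has this colour. Consequently, the $k$ vertices of $I$ have distinct colours, and by Claim~\ref{c-full} there are no further colours. Rename the colours so that $c(p_j)=j$ for all $j$. Each $v\in V(Q)$ is adjacent to $p_j$ for all $j\notin L(v)$, so $c(v)\in L(v)$.
\end{proof}

\noindent
We can now prove our main theorem.

\tgap*

\begin{proof}
Let $(Q,L)$ be a light instance. By Lemmas~\ref{l-yes} and~\ref{l-no}, we have $\varphi(G_k)=k$ if $Q$ has an $L$-colouring, and $\varphi(G_k)\leq 5$ otherwise. Together with Lemmas~\ref{l-list} and~\ref{l-comp}, this proves (i).

For (ii), let $q=|V(Q)|$ and take $k=\max\{6,q^{\lceil 1/\eps\rceil}\}$. Then $G_k$ can be constructed in polynomial time and has $n=2k-1+q\geq k$ vertices. Hence $q\leq n^{\eps}$, and $k=(n+1-q)/2\geq n/2-n^{\eps}$.

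The last statement follows from (i), as a b-colouring can be verified in polynomial time.
\end{proof}

\section{The Proof of Theorem~\ref{t-bip}}\label{s-bip}

We begin with the algorithm. In the next definition and the three lemmas after it, $G$ is a bipartite graph with partition classes $X$ and $Y$. A vertex $x\in X$ \emph{misses} a set $S\subseteq Y$ if $N(x)\cap S=\emptyset$.

\begin{definition}\label{d-barrier}
A \emph{barrier in $Y$} is a family $\cF$ of pairwise disjoint non-empty subsets of $Y$ such that every vertex of $X$ misses some member of $\cF$. It is \emph{minimal} if no proper subfamily is a barrier. A vertex of $X$ is \emph{private} for $S\in\cF$ if $S$ is the only member that it misses.
\end{definition}

\noindent
A member with a private vertex belongs to every barrier contained in $\cF$, and a barrier is minimal if and only if each member has a private vertex. From any barrier we can extract a minimal one in polynomial time by deleting members greedily.

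\begin{lemma}\label{l-barrier}
Let $q\geq 1$.
\begin{itemize}
\item[(i)] From a minimal barrier in $Y$ with $q$ members we can compute, in polynomial time, a b-colouring of $G$ with at least $q$ colours.
\item[(ii)] If $q\geq 2$ and $G$ has a colouring with $q$ colours active in $X$, then there is a minimal barrier in $Y$ with at least $q$ members.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $S_1,\ldots,S_q$ be the members, and let $T=Y\setminus(S_1\cup\cdots\cup S_q)$. Suppose that for some $i$, every private vertex for $S_i$ misses $T$. Then we replace $S_i$ by $S_i\cup T$, and $T$ by $\emptyset$. The new family is a barrier, and each private vertex remains private. So we may assume that either $T=\emptyset$, or each $S_i$ has a private vertex with a neighbour in $T$.

Give colour $i$ to the vertices of $S_i$ and colour $q+1$ to the vertices of $T$. Give each $x\in X$ a colour $i\leq q$ such that $x$ misses $S_i$. This is a colouring. A private vertex for $S_i$ has colour $i$ and sees all other colours in $\{1,\ldots,q\}$. If $T\neq\emptyset$, then one such vertex also sees $q+1$. Hence the colours $1,\ldots,q$ are active, and we apply Lemma~\ref{l-reduce}.

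(ii) By Lemma~\ref{l-active}~(ii), every colour appears on $Y$. The intersections of the colour classes with $Y$ form a barrier, since each vertex of $X$ misses the member of its own colour. A b-chromatic vertex of $X$ is private for this member. So every minimal barrier contained in this one has at least $q$ members.
\end{proof}

\noindent
Fix $t\geq 1$, and call a minimal barrier \emph{large} if it has more than $t$ members. We cannot bound the size of a large barrier in terms of $t$, but we can do so unless it has a very simple form.

\begin{lemma}\label{l-split}
If there is a large minimal barrier in $Y$, then there is one that either consists of singletons, or has at most $2t-1$ members, each of size at most $2t-2$.
\end{lemma}

\begin{proof}
Choose a large minimal barrier $\cF$ whose union is as small as possible. Suppose that some $S\in\cF$ is not a singleton, and partition it into non-empty sets $S_1$ and $S_2$. For $i\in\{1,2\}$, replacing $S$ by $S_i$ gives a barrier. Let $\cF_i$ be a minimal barrier contained in it. The union of $\cF_i$ is smaller than that of $\cF$, so $|\cF_i|\leq t$. Moreover, $S_i\in\cF_i$, because $\cF\setminus\{S\}$ is not a barrier.

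Let $\cF'=(\cF_1\setminus\{S_1\})\cup(\cF_2\setminus\{S_2\})$. A vertex of $X$ that misses no member of $\cF'$ must miss both $S_1$ and $S_2$, and thus $S$. So the subfamily $\cF'\cup\{S\}$ of $\cF$ is a barrier. By minimality it equals $\cF$, and we obtain $|\cF|\leq 2(t-1)+1=2t-1$.

Now let $T$ be any member of $\cF$. For each of the other members, choose a private vertex and one of its neighbours in $T$. These neighbours form a non-empty set $T'\subseteq T$ of size at most $|\cF|-1$. Replacing $T$ by $T'$ gives a barrier in which every member still has a private vertex. By the choice of $\cF$ we have $T=T'$, and so $|T|\leq 2t-2$.
\end{proof}

\noindent
A barrier of singletons is the same as a hitting set of the sets $Y\setminus N(x)$ for $x\in X$. In the next proof we search for such barriers with the known test for large minimal hitting sets~\cite{BD75,Sc26}, whose short justification we include.

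\begin{lemma}\label{l-find}
In time $n^{O(t^2)}$ we can find a large minimal barrier in $Y$ or conclude that none exists.
\end{lemma}

\begin{proof}
We first test all families of at most $2t-1$ subsets of $Y$ of size at most $2t-2$. There are $n^{O(t^2)}$ of them.

Next, we consider all choices of distinct vertices $x_0,\ldots,x_t\in X$ and $y_0,\ldots,y_t\in Y$ such that $x_i$ is adjacent to $y_j$ exactly when $i\neq j$. For each choice, let
\[Z=\{y_0,\ldots,y_t\}\cup\bigl(N(x_0)\cap\cdots\cap N(x_t)\bigr),\]
and test if the singletons of $Z$ form a barrier. If they do, then $x_i$ is private for $\{y_i\}$ for each $i$. So any minimal barrier that we extract from it is large.

By Lemma~\ref{l-split}, it remains to show that some choice succeeds whenever there is a large minimal barrier $\cF$ of singletons. Take $t+1$ members $\{y_0\},\ldots,\{y_t\}$ of $\cF$, and take a private vertex $x_i$ for each $\{y_i\}$. The vertex of every other member is adjacent to all of $x_0,\ldots,x_t$. Hence $Z$ contains the union of $\cF$, and its singletons form a barrier.
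\end{proof}

\noindent
We turn to hardness. We now use two palettes, one on each side, and each palette comes with its own half of the b-chromatic vertices.

\begin{lemma}\label{l-biphard}
For every fixed $s\geq 5$, it is \NP-hard to distinguish $\varphi(G)\leq s+10$ from $\varphi(G)\geq 2s+3$ for bipartite graphs $G$.
\end{lemma}

\begin{proof}
Let $(Q,L)$ be a light instance, and let $k=2s+4$. We build $G$ from $Q$ as follows.
\begin{itemize}
\item Add sets $I=\{p_1,\ldots,p_k\}$ and $R=\{r_1,\ldots,r_{s+3}\}$, and the edges $r_ip_j$ for $i\neq j$.
\item Add sets $P'=\{p'_4,\ldots,p'_k\}$ and $R'=\{r'_{s+4},\ldots,r'_{2s+3}\}$. Write $p'_i=r_i$ for $i\in\{1,2,3\}$, and let $I'=\{p'_1,\ldots,p'_k\}$. Add the edges $r'_ip'_j$ for $i\neq j$.
\item For $v\in A$, add the edge $vp_j$ whenever $j\notin L(v)$. Make $B$ complete to $P'$.
\end{itemize}
Then $G$ is bipartite with partition classes $A\cup R\cup P'$ and $B\cup R'\cup I$. We set $P=\{p_4,\ldots,p_k\}$, $K=\{r_1,r_2,r_3\}$ and $R_0=R\setminus K$. So $I'=K\cup P'$ and $|R_0|=|R'|=s$.

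\medskip
\noindent
First suppose that $Q$ has an $L$-colouring. Extend it by giving every new vertex its index as its colour. This is a colouring of $G$ in which all vertices of $R\cup R'$ are b-chromatic. By Lemma~\ref{l-reduce}, we have $\varphi(G)\geq 2s+3$.

\medskip
\noindent
Now suppose that $Q$ has no $L$-colouring, and let $c$ be a b-colouring of $G$. Call a set \emph{full} if every colour appears on it. We make two observations.
\begin{itemize}
\item[(a)] If $I$ is full, then $c(r_i)=c(p_i)$ for $i\in\{1,2,3\}$, and each $v\in A$ has colour $c(p_i)$ for some $i\in L(v)$. In particular, at most three colours appear on $A\cup K$.
\item[(b)] If $I'$ is full, then each $v\in B$ has colour $c(r_i)$ for some $i\in\{1,2,3\}$. In particular, at most three colours appear on $B\cup K$.
\end{itemize}
If both $I$ and $I'$ are full, then by (a), (b) and (L1) we can assign to each $v\in V(Q)$ an index $i\in L(v)$ with $c(v)=c(p_i)$. Adjacent vertices get different indices, so this is an $L$-colouring of $Q$. Hence at most one of $I$ and $I'$ is full.

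The sets $I$, $P'$, $A$, $B$, $K$, $R_0$, $R'$ partition $V(G)$, and we count the colours active in each. By Lemma~\ref{l-active}~(i), with $y=p_k$ and $y=p'_k$, at most one colour is active in each of $I$ and $P'$. By (L2) and Lemma~\ref{l-active}~(iii), at most four colours are active in each of $A$ and $B$; here we use that $A$ is complete to $P$ and that $B$ is complete to $P'$, and we take $p=p_3$. By Lemma~\ref{l-active}~(ii), at most one colour is active in $R_0$ unless $I$ is full, and at most one colour is active in $R'$ unless $I'$ is full. Using (a) and (b), we obtain the following upper bounds.
\[
\begin{array}{l|c|c|c|c|c}
 & I\cup P' & A\cup B\cup K & R_0 & R' & \text{total}\\ \hline
\text{only $I$ is full} & 2 & 3+4 & s & 1 & s+10\\
\text{only $I'$ is full} & 2 & 3+4 & 1 & s & s+10\\
\text{neither is full} & 2 & 4+4+3 & 1 & 1 & 15
\end{array}
\]
As $s\geq 5$, we conclude that $\varphi(G)\leq s+10$. The result follows from Lemma~\ref{l-list}.
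\end{proof}

\noindent
Combining these lemmas gives our second theorem.

\tbip*

\begin{proof}
For (i), we apply Lemma~\ref{l-find} to both partition classes of $G$. If we find a large minimal barrier, then Lemma~\ref{l-barrier}~(i) gives a b-colouring with more than $t$ colours. Otherwise, by Lemma~\ref{l-barrier}~(ii), every colouring has at most $t$ colours active in each partition class, so $\varphi(G)\leq 2t$.

Part (ii) is Lemma~\ref{l-biphard} with $s=t-10$. For the last statement take $t=k-1$, and note that $2t-17\geq k$ when $k\geq 19$.
\end{proof}

\section{The Proof of Theorem~\ref{t-approx}}\label{s-approx}

We use the following theorem of Zuckerman, stated in its gap form.

\begin{lemma}[\cite{Zu07}]\label{l-zuck}
For every $\delta>0$, it is \NP-hard to distinguish $\alpha(F)\leq m^{\delta}$ from $\alpha(F)\geq m^{1-\delta}$ for $m$-vertex graphs $F$.
\end{lemma}

\noindent
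The idea of amplifying this gap by adding one element for each small set of vertices is due to Bazgan et al.~\cite{Baz18}. We must check that it still works for barriers, whose members need not be singletons.

\begin{lemma}\label{l-amplify}
Fix $\ell\geq 2$. From an $m$-vertex graph $F$ we can construct, in polynomial time, a bipartite graph $G$ with $O(m^{\ell})$ vertices such that
\[\binom{\alpha(F)}{\ell}\leq\varphi(G)\leq 1+m+(2\alpha(F))^{\ell}.\]
\end{lemma}

\begin{proof}
Let $Y$ consist of $V(F)$, a vertex $y_S$ for each $\ell$-element set $S\subseteq V(F)$, and one further vertex $y^*$. Let $\mathcal{E}$ consist of the edges of $F$, viewed as $2$-element sets, and the sets $e_S=S\cup\{y_S\}$. Let $X=\{x_e:e\in\mathcal{E}\}$, and let $G$ be the bipartite graph on $X\cup Y$ with $N(x_e)=Y\setminus e$. So $x_e$ misses a set exactly when that set is contained in $e$.

For the lower bound, let $W$ be a maximum independent set of $F$. Take the singletons $\{v\}$ for $v\in V(F)\setminus W$ and $\{y_S\}$ for $S\subseteq W$. Every set in $\mathcal{E}$ contains one of them, so they form a barrier. For each $S\subseteq W$, the vertex $x_{e_S}$ is private for $\{y_S\}$. Hence there is a minimal barrier with at least $\binom{\alpha(F)}{\ell}$ members, and we apply Lemma~\ref{l-barrier}~(i).

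For the upper bound, let $\cF$ be a minimal barrier in $Y$, and let $W=\{v\in V(F):\{v\}\notin\cF\}$. Every edge of $F[W]$ contains a member of $\cF$, so it is itself a member. As members are disjoint, $F[W]$ has maximum degree at most~$1$. Thus $|W|\leq 2\alpha(F)$.

At most $m$ members of $\cF$ intersect $V(F)$. Any other member has a private vertex, so it is contained in a set of $\mathcal{E}$. Hence it has the form $\{y_S\}$, and its private vertex is $x_{e_S}$. Then $S$ contains no member of $\cF$, and in particular $S\subseteq W$. It follows that $|\cF|\leq m+(2\alpha(F))^{\ell}$.

By Lemma~\ref{l-barrier}~(ii), no colouring has more than $m+(2\alpha(F))^{\ell}$ colours active in $X$. Since $N(y^*)=X$, Lemma~\ref{l-active}~(i) shows that at most one colour is active in $Y$.
\end{proof}

\tapprox*

\begin{proof}
We first give the algorithm. A b-colouring with $r\geq 3$ colours suffices: as $\omega(G)\leq r$, Observation~\ref{o-bound} gives $\varphi(G)/r\leq (n+r)/(2r)\leq (n+3)/6$. So we compute any b-colouring using Lemma~\ref{l-reduce}. If it has one colour, then it is optimal. If it has two colours, then $G$ is bipartite, and we apply Theorem~\ref{t-bip}~(i) with $t=2$. Either we get a b-colouring with at least three colours, or $\varphi(G)\leq 4$ and our first colouring is within a factor~$2$.

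For (i), we may assume $\eps<1/10$. If $\varphi(G)\geq n/2-\sqrt{n}$ and $n$ is large enough, then an approximation within a factor $(\frac{1}{10}-\eps)n$ has more than five colours. Such an algorithm would therefore solve the problem in Theorem~\ref{t-gap}~(ii).

For (ii), choose an integer $\ell\geq\max\{3,3/\eps\}$, and apply Lemma~\ref{l-zuck} with $\delta=1/\ell$. Let $G$ be the graph from Lemma~\ref{l-amplify}. If $\alpha(F)\leq m^{1/\ell}$, then $\varphi(G)=O(m)$. If $\alpha(F)\geq m^{1-1/\ell}$, then $\varphi(G)=\Omega(m^{\ell-1})$. The ratio between the two cases is $\Omega(m^{\ell-2})$, while $n^{1-\eps}=O(m^{\ell-3})$. So an approximation within a factor $n^{1-\eps}$ distinguishes them for all large $m$.
\end{proof}

\section{Conclusions}\label{s-con}

We proved that {\sc b-Chromatic Number} is \NP-complete for every fixed $k\geq 6$, and that its optimal polynomial-time approximation ratio is linear in $n$ unless $\sP=\NP$. For bipartite graphs and a fixed number of colours, we showed that the boundary between easy and hard gaps lies at a factor of~$2$.

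The graphs $G_k$ have two further consequences. First, deleting the six vertices of $I$ from $G_6$ leaves a bipartite graph of maximum degree at most~$3$, so the problem is hard even very close to bounded degree. Second, in the colouring of Lemma~\ref{l-yes} the vertex $p_k$ is adjacent to a b-chromatic vertex of every other colour. This makes it a b$^*$-colouring in the sense of Zaker (see~\cite{BB26}). As the b$^*$-chromatic number is at most $\varphi(G)$, Theorem~\ref{t-gap} holds for that parameter as well.

Exactly two values of $k$ remain unclassified for general graphs.

\begin{open}
Is {\sc b-Chromatic Number} polynomial-time solvable for $k=4$ and for $k=5$?
\end{open}

\noindent
A similar question is whether the bound $5$ in Theorem~\ref{t-gap}~(ii) can be lowered. Doing so would narrow the interval $[\frac{1}{10},\frac{1}{6}]$ that Theorem~\ref{t-approx} leaves for the leading constant of the approximation ratio.

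Finally, our results suggest a refinement of the dichotomy of Ahn et al.~\cite{Ahn26}. By Theorem~\ref{t-bip}, only bipartite graphs $H$ need to be considered.

\begin{open}
For which graphs $H$ is {\sc b-Chromatic Number} in \XP, parameterized by $k$, for $H$-free graphs?
\end{open}

\end{document}
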